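\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\hk}{\hat{\mathbf k}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Saturation of Electrostriction in a Quantum Gas of Dipolar Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electrostriction has recently been observed in a molecular Bose-Einstein condensate and modeled with an extended Gross-Pitaevskii equation (eGPE), whose validity at strong interactions is unknown. Here, we derive the equilibrium shape of a large trapped cloud from the many-body Hamiltonian. The result holds at any dipolar strength and temperature, and for either sign of the scattering length. For the non-axially symmetric interaction of the experiment and a round oblate trap, we prove that the in-plane aspect ratio always lies between 1 and 5. If the molecules form a self-bound liquid and the trap is weak, electrostriction saturates: the coarse-grained ground-state density is an inverted parabola whose aspect ratio depends only on the ratio of the trap frequencies and is below $1+\sqrt2$. The eGPE has the same limit, whatever prescription is used for its repulsive Lee-Huang-Yang term. The many-body results extend to clouds in equilibrium with a rotating microwave ellipse.
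\end{abstract}

\maketitle

\section{Introduction}

Microwave dressing has made dipolar molecules a stable quantum fluid with widely tunable interactions~\cite{karman}. It has led to molecular Bose-Einstein condensates (BECs)~\cite{bigagli} and self-bound droplets~\cite{zhang}. Most recently, Kwak \textit{et al.}~\cite{kwak} observed electrostriction, the elongation of a molecular BEC along the attractive axis of the interaction. An extended Gross-Pitaevskii equation (eGPE) reproduces their data for microwave ellipticities up to $\xi=3.5^\circ$. They leave stronger interactions open. There, the Lee-Huang-Yang (LHY) term depends on how unstable modes are treated, and above $5^\circ$ the scattering length $a_{\rm s}$ is negative.

Cloud shapes are well understood for weak dipoles. In the Thomas-Fermi approximation the density is an inverted parabola~\cite{odell,bijnen}, and thermal clouds have been treated in Hartree-Fock theory~\cite{baillie12}. Once the dipolar attraction exceeds the contact repulsion, the parabola is no longer a ground state. This regime has been explored variationally and numerically with the eGPE~\cite{baillie18,tang} and by quantum Monte Carlo methods~\cite{langen,ciardi,melero}. These studies treat specific potentials and particle numbers. They do not determine how far interactions can deform a large cloud.

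The obstacle to a general theory is that the $1/r^3$ tail makes the free energy depend on the shape of the sample. For orientable dipoles in zero field, this dependence disappears in the thermodynamic limit~\cite{griffiths,bgw}. For polarized media, Banerjee, Griffiths, and Widom conjectured that it reduces to a demagnetizing energy~\cite{bgw}. Jiang \textit{et al.} recently proved this for classical lattice dipoles in a fixed ellipsoid~\cite{jiang}. A trapped quantum gas, however, chooses its own shape and can break up into droplets on intermediate scales.

In this work, we treat the trapped gas in the limit of many molecules, without a pseudopotential or an expansion in the gas parameter. We show that its coarse-grained density minimizes a strictly convex functional. From this functional we obtain an exact sum rule for electrostriction and a bound on the aspect ratio, neither of which requires the equation of state. For a self-bound liquid, we find the density in closed form. Complete derivations are given in the Appendix.

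\section{Interactions and the Large-Cloud Limit}

We consider bosons of mass $m$ with the long-range interaction of Ref.~\cite{kwak},
\begin{equation*}
V_{\rm dd}(\br)=\frac{\sqrt3\,\hbar^2a_{\rm d2}}{m}\,\frac{x^2-y^2}{r^5},\qquad a_{\rm d2}>0,
\end{equation*}
which is attractive along $y$. The full pair potential $v$ is any even function with
\begin{equation}
v=\infty\ \ (r<r_{\rm c}),\qquad |v-V_{\rm dd}|\le Cr^{-4}\ \ (r\ge r_{\rm c}).
\label{eq:v}
\end{equation}
The core radius $r_{\rm c}>0$ can be arbitrarily small and $C$ arbitrarily large. This covers the $1/r^6$ microwave shield outside a small core. There is no condition on $a_{\rm s}$ or on bound states.

Let $X,Y,Z$ be the squared components of the unit vector $\hk$. The Fourier transform of $V_{\rm dd}$, taken as a principal value, is
\begin{equation*}
\tilde V_{\rm dd}=G\,(Y-X),\qquad G=\frac{4\pi\hbar^2a_{\rm d2}}{\sqrt3\,m}.
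\end{equation*}
Its minimum $-G$ is reached for density modulations along $x$. We measure the dipolar energy from this minimum,
\begin{gather*}
K(\hk)=\tilde V_{\rm dd}+G=G\,(2Y+Z),\\
D[n]=\frac12\int\frac{d^3k}{(2\pi)^3}\,K(\hk)\,|\tilde n(\bk)|^2 .
\end{gather*}

The trap is round in the $xy$ plane, with $U(\br)=\frac m2[\omega^2(x^2+y^2)+\omega_z^2z^2]$ and $\gamma=\omega_z/\omega$. The Hamiltonian is
\begin{equation*}
H_L=\sum_i\Big[\frac{\mathbf p_i^2}{2m}+U(\br_i/L)\Big]+\sum_{i<j}v(\br_i-\br_j).
\end{equation*}
We let the dimensionless scale $L$ tend to infinity at fixed $v$, chemical potential $\mu$, and temperature $T\ge0$ (with $k_{\rm B}=1$). This is the usual thermodynamic limit in a trap: the frequencies fall as $1/L$ and the molecule number $N$ grows as $L^3$. We write $\Phi_L$ for the grand potential and $n_L(\br)$ for the equilibrium density at the point $L\br$. At $T=0$, equilibrium means any ground state of $H_L-\mu N$.

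The bulk equation of state is defined by thick, flat slabs. Let $p_B(\mu)$ be minus the grand potential per volume in a hard-walled box $B$ with sides $h\times\Lambda h\times\Lambda h$, where the short side is along $x$. Let $p_j$ be the supremum of $p_B$ over all boxes with $h/r_{\rm c}\ge j$ and $\Lambda\ge j$. The pressure and the free-energy density are the convex functions
\begin{equation*}
p=\lim_{j\to\infty}p_j,\qquad f(n)=\sup_\mu\,[\mu n-p(\mu)].
\end{equation*}

Our first result is that the functional
\begin{equation*}
\cG[n]=\int d^3r\,\big[f(n)+(U-\mu)n\big]+D[n]
\end{equation*}
has a unique minimizer $n$, and that
\begin{equation}
\frac{\Phi_L}{L^3}\to\cG[n],\qquad \int w\,n_L\to\int w\,n
\label{eq:limit}
\end{equation}
for every continuous $w$ of at most quadratic growth (see Appendix). Thus $n$ is the density averaged over any droplets or stripes. All correlations are contained in $f$.

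\section{Electrostriction}

We take $\mu$ large enough that $\cN=\int n>0$. The mean square radii and the aspect ratio are
\begin{equation*}
M_i=\frac1{\cN}\int r_i^2\,n,\qquad A=\sqrt{M_y/M_x}.
\end{equation*}
By uniqueness, $n$ is even in each coordinate.

First, we squeeze the cloud, $n\to n(e^tx,e^{-t}y,z)$. This leaves $\cN$ and $\int f(n)$ unchanged. In $D$, it replaces $K(\bk)$ by $K(e^tk_x,e^{-t}k_y,k_z)$. Stationarity at $t=0$ gives the sum rule
\begin{equation}
m\omega^2\cN\,(M_y-M_x)=G\int\frac{d^3k}{(2\pi)^3}\,S_y\,|\tilde n|^2,
\label{eq:sum}
\end{equation}
where $S_y=4XY+XZ+YZ$. It determines $a_{\rm d2}$ from the density profile and the trap frequency alone. Since $S_y>0$ almost everywhere, the cloud is always elongated along the attractive axis.

Next, we use the convexity of $f$, which implies that blurring the cloud cannot raise $\int f(n)$. This limits how thin the cloud can become. For every $\gamma\ge1$ we obtain (see Appendix)
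\begin{equation}
1<A<5 .
\label{eq:bound}
\end{equation}
The bound holds for every potential of the form~\eqref{eq:v}, every $a_{\rm d2}$, and every temperature.

We now turn to $T=0$. Let $E_N$ be the $N$-body ground-state energy in free space and $b=\sup_N(-E_N/N)$ the maximal binding energy per molecule. Define
\begin{equation*}
\delta(n)=f(n)/n+b .
\end{equation*}
This function is nonnegative and nondecreasing. It is at most the amount by which the energy per molecule of thick, flat slabs of density $n$ exceeds $-b$. We call the system a \textit{self-bound liquid} if such slabs reach the energy $-b$ at some density $n_*>0$. In that case $\delta=0$ for all $n\le n_*$.

Where $\delta$ vanishes, $f$ is linear and only shifts the chemical potential. The shape is then set by $\cE[n]=\int Un+D[n]$. At fixed $\cN$, its minimizer is
\begin{equation}
n_0(\br)=n_{\rm pk}\Big(1-\frac{x^2}{R_x^2}-\frac{y^2}{R_y^2}-\frac{z^2}{R_z^2}\Big)_+,
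\label{eq:parabola}
\end{equation}
with $n_{\rm pk}=15\cN/(8\pi R_xR_yR_z)$. The radii are the unique solution of
\begin{equation}
2I_{xy}+I_{xz}=6I_{yy}+I_{yz}=\frac{2I_{yz}+3I_{zz}}{\gamma^2}=\frac{8\pi m\omega^2}{15\,\cN G},
\label{eq:radii}
\end{equation}
where
\begin{equation*}
I_{ij}=\int_0^\infty\frac{ds}{(R_i^2+s)(R_j^2+s)\prod_l(R_l^2+s)^{1/2}} .
\end{equation*}
The first two equalities in Eq.~\eqref{eq:radii} are scale invariant. Hence $A_{\rm sat}=R_y/R_x$ depends on $\gamma$ only.

This gives the saturation law. \textit{For a self-bound liquid with $n_{\rm pk}\le n_*$, the many-body ground state has}
\begin{equation}
n=n_0,\qquad A=A_{\rm sat}(\gamma)<1+\sqrt2 .
\label{eq:sat}
\end{equation}
The condition $n_{\rm pk}\le n_*$ holds in any sufficiently weak trap. The constant $1+\sqrt2$ is optimal and is approached as $\gamma\to0$. Raising $a_{\rm d2}$ at fixed $\cN$ inflates all three radii as $a_{\rm d2}^{1/5}$, but causes no further deformation. For the trap ratio $\gamma=48/21$ of Ref.~\cite{kwak}, $A_{\rm sat}\approx1.4$.

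The law is stable when the liquid condition holds only approximately. For any potential~\eqref{eq:v},
\begin{equation}
A-A_{\rm sat}=O\Big(\sqrt{\delta(n_{\rm pk})/(Gn_{\rm pk})}\Big)
\label{eq:robust}
\end{equation}
as the argument tends to zero, with a constant that depends only on $\gamma$.

Saturation has a simple origin. The liquid can split into sheets normal to $x$, and this costs no energy $D$ at leading order because $K$ vanishes along $k_x$. The fraction of space that the sheets fill is then free to vary. The same mechanism governs domains in large ferromagnets~\cite{desimone}. The profile $n_0$ is the Thomas-Fermi parabola of a BEC whose coupling $g=4\pi\hbar^2a_{\rm s}/m$ equals $G$. A large self-bound cloud therefore has the shape of a condensate held exactly at its mean-field stability threshold, however far past that threshold it is.

Within the eGPE, the existence of the liquid need not be assumed. Take any $g<G$ and any LHY coefficient $g_{\rm LHY}>0$, and set $n_*=[5(G-g)/(6g_{\rm LHY})]^2$. If $n_{\rm pk}\le n_*$, the eGPE ground state with $N=\cN L^3$ molecules has the aspect ratio
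\begin{equation}
A_{\rm eGPE}=A_{\rm sat}(\gamma)+O(N^{-1/9})
\label{eq:egpe}
\end{equation}
(see Appendix). The ambiguity of the LHY term affects $n_*$, but not the limiting shape. The condition $g<G$ reads $a_{\rm d2}>\sqrt3\,a_{\rm s}$. It is met by the lengths reported in Ref.~\cite{kwak} for $\xi=3^\circ$, which give $G/g\approx2.1$.

\section{Rotating Clouds}

Kwak \textit{et al.} also stirred the BEC by rotating the microwave ellipse. Suppose that the pair potential rotates about $z$ at the rate $\Omega/L$, with $|\Omega|<\omega$. In the rotating frame the Hamiltonian is $H_L-(\Omega/L)\mathcal L_z$, where $\mathcal L_z$ is the angular momentum. For its equilibrium state, Eqs.~\eqref{eq:limit}--\eqref{eq:robust} hold with the replacement
\begin{equation*}
\omega^2\to\omega^2-\Omega^2,
\end{equation*}
also in $\gamma$. The Appendix includes this case.

The grand potential $\Phi_L$ is concave in $\Omega$. Its limit is differentiable, because the moments of $n$ depend continuously on the trap. The derivatives therefore converge, and
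\begin{equation*}
L^{-4}\av{\mathcal L_z}\to m\Omega\,\cN\,(M_x+M_y).
\end{equation*}
A large equilibrated cloud thus carries rigid-body angular momentum, with its long axis along the rotating attractive axis. Within this model, the $47^\circ$ lag seen after expansion~\cite{kwak} must come from the expansion, from incomplete equilibration, or from finite size.

\section{Conclusions and Outlook}

We have derived the electrostriction of a large molecular cloud at arbitrary interaction strength, including negative scattering lengths. The sum rule~\eqref{eq:sum} and the bound~\eqref{eq:bound} hold in every phase. For a self-bound liquid, the deformation saturates at a value fixed by the trap.

The results concern trapped clouds in equilibrium as $N\to\infty$. They do not constrain the time-of-flight aspect ratio of 22.5 simulated for about $2{,}000$ molecules in Ref.~\cite{kwak}. Saturation requires many sheets, whereas Monte Carlo calculations for $1{,}200$ molecules find a single disc as the ground state~\cite{ciardi}. That disc is normal to $x$, as our sheets are, but we have not proved that the NaCs potential forms a liquid in the sense defined above. We have also assumed pairwise interactions, which omits the non-additive forces discussed in Ref.~\cite{prieschl}.

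Equation~\eqref{eq:robust} reduces the question of saturation in NaCs to energies of the untrapped system, which Monte Carlo methods can estimate. We do not expect the constant 5 to be optimal. Whether $A\le A_{\rm sat}$ holds for every equation of state remains open.

\section{Appendix}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $Kn$ for the function with transform $K\tilde n$, and $\av{\cdot}$ for the average over directions $\hk$. In error estimates, lengths are in units of $r_{\rm c}$ and energies in units of $\hbar^2/mr_{\rm c}^2$. Rotation replaces $\mathbf p$ by $\mathbf p-\mathbf a$, with $\mathbf a=m(\Omega/L)\hat{\mathbf z}\times\br$, and replaces $\omega^2$ by $\omega^2-\Omega^2$ in $U$. The latter replacement is understood below.

\subsection{Bulk pressure and the minimizer}

Let $\chi\ge0$ be smooth and radial, with unit integral and support in $r\le r_{\rm c}/4$. To a configuration that respects the hard core, assign the smeared density $\rho=\sum_i\chi(\cdot-\br_i)$. It is uniformly bounded, and $\|\rho\|^2=N\|\chi\|^2$. Since $V_{\rm dd}$ is harmonic away from the origin and has zero angular mean,
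\begin{equation*}
\sum_{i<j}V_{\rm dd}(\br_i-\br_j)=\tfrac12(\rho,V_{\rm dd}*\rho)\ge-\tfrac12GN\|\chi\|^2 .
\end{equation*}
The hard core also bounds the sum of $r^{-4}$ over the partners of any molecule. The interaction energy is therefore at least $-CN$.

Comparison with the ideal Bose gas now shows that $p_B$ decays exponentially as $\mu\to-\infty$, uniformly in $B$. Also, $p_B\ge0$ is convex, with slope between $0$ and a packing density $n_{\rm c}$. The decreasing sequence $p_j$ and its limit $p$ inherit these properties. Hence $f(0)=0$, and $f=\infty$ outside $[0,n_{\rm c}]$.

The inequality $f(n)+(U/2-\mu)n\ge-p(\mu-U/2)$ has an integrable right side. An upper bound on $\cG$ therefore bounds $\int Un$ and, since $n\le n_{\rm c}$, also $\int n$ and $\|n\|$. By Fatou's lemma and convexity, both $\cG-\frac12\int Un$ and $\int Un$ are weakly lower semicontinuous on nonnegative $n\in L^2$. A minimizer exists. It is unique because $K>0$ almost everywhere, which makes $D$ strictly convex.

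Varying along line segments shows that $n$ also minimizes the functional in which $D$ is replaced by its tangent at $n$. That problem is solved point by point by $p'(\mu-U-Kn)$, where $p'$ is the right derivative. This function is in $L^2$, because for any $\phi$
\begin{equation*}
0\le p'(\mu-U-\phi)\le p'(\mu+1-U)+n_{\rm c}|\phi| .
\end{equation*}
It follows that
\begin{equation}
\cG[n]=-D[n]-\int p(\mu-U-Kn).
\label{eq:dual}
\end{equation}
The same bound on $p'$ shows that the right side of Eq.~\eqref{eq:dual} is a continuous functional on $L^2$.

\subsection{Lower bound on the grand potential}

We use the sliding localization of Conlon, Lieb, and Yau~\cite{cly}, with flat boxes and an additional average over box sizes. Fix $\epsilon>0$, an integer $j$, and a smooth, compactly supported function $n'$. Let $\phi=Kn'$, which is bounded and continuous.

Choose a smooth even $\vartheta$, supported in $|x|\le(1+\eta)/2$, with $\sum_{l\in\mathbb Z}\vartheta^2(x-l)=1$. Put
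\begin{equation*}
\theta(\br)=\vartheta(x/h)\,\vartheta(y/\Lambda h)\,\vartheta(z/\Lambda h).
\end{equation*}
Its lattice translates $\theta_c$ are supported in boxes $B_c$ and obey $\sum_c\theta_c^2=1$. The map $\psi\mapsto(\theta_c\psi)_c$ is an isometry. Its second quantization sends a many-body state to a state of equal entropy on the product of the Fock spaces of the boxes~\cite{lewin}.

Under this map, one-body potential energies are unchanged and the kinetic energy grows by at most $C_\eta N/h^2$. The interaction within boxes is $v$ weighted by $\sum_c\theta_c^2(\br_i)\theta_c^2(\br_j)$. Averaged over shifts of the lattice, this weight becomes $\tau((\br_i-\br_j)/h)$, where $\tau$ is the autocorrelation of $\theta^2$ per cell volume at $h=1$. It is smooth and compactly supported, with $0\le\tau\le1$, $\tau(0)\ge1-\eta$, and $\tilde\tau\ge0$. We must bound the omitted interaction $v(\br)[1-\tau(\br/h)]$ from below.

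Its dipolar part has the transform
\begin{equation*}
K_h(\bk)=\tilde V_{\rm dd}(\bk)-W(h\bk),\qquad W=\frac{\tilde V_{\rm dd}*\tilde\tau}{(2\pi)^3}.
\end{equation*}
Here $W$ is continuous and $|W|\le G$. As $k\to\infty$, $W-\tau(0)\tilde V_{\rm dd}\to0$. As $\Lambda\to\infty$, $\tilde\tau$ concentrates on the $k_x$ axis, so $W(0)\to-G\tau(0)$. We can thus choose $\eta\le\epsilon$, then $\Lambda\ge j$, and then $k_1<k_2$, such that
\begin{equation*}
K_h\ge\begin{cases}K-\epsilon,& hk\le k_1,\\ -2G,& k_1<hk<k_2,\\ -\epsilon,& hk\ge k_2.\end{cases}
\end{equation*}

Now average over the sizes $h_l=h_0(k_2/k_1)^l$, $l=1,\dots,J$, with $J\ge2G/\epsilon$. For each $\bk$, at most one size falls in the middle range. The average therefore satisfies
\begin{equation}
\bar K\ge K_<-2\epsilon,
\label{eq:avg}
\end{equation}
where $K_<=K$ for $k\le k_1/h_J$ and $K_<=0$ otherwise.

The omitted pair energy equals $\frac12(\rho,K_h\rho)$ up to three errors.
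\begin{enumerate}
\item The term $(v-V_{\rm dd})(1-\tau)$ contributes at most $N(C\eta+C_\eta h^{-1}\ln h)$.
\item By harmonicity, smearing changes $V_{\rm dd}(1-\tau)$ by at most $C_\eta/(hr^3)$ for $r\ge r_{\rm c}$, and not at all for $r>C\Lambda h$. This contributes at most $C_\eta Nh^{-1}\ln(\Lambda h)$.
\item The terms with $i=j$ contribute at most $C_\eta N/h$, because $V_{\rm dd}$ has zero angular mean.
\end{enumerate}
For large $h_0\ge j$, the total error is at most $C\epsilon N$.

Let $n'_L=n'(\cdot/L)$. Since $0\le K_<\le K$,
\begin{equation*}
\tfrac12(\rho,K_<\rho)\ge(\rho,K_<n'_L)-L^3D[n'].
\end{equation*}
Because $\tilde n'$ is integrable, $\chi*K_<n'_L-\phi(\cdot/L)\to0$ uniformly as $L\to\infty$. With Eq.~\eqref{eq:avg}, the averaged omitted energy is, for large $L$, at least
\begin{equation*}
\sum_i\phi(\br_i/L)-L^3D[n']-C\epsilon N .
\end{equation*}

The boxes are now decoupled. In each, we replace $U+\phi$ by its minimum and apply the Gibbs variational principle. We drop $\mathbf a$ by the diamagnetic inequality, which states that a vector potential cannot lower the free energy or ground-state energy of spinless bosons~\cite{simon}. The sum over boxes is a Riemann sum, and we obtain
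\begin{multline*}
\liminf_{L\to\infty}\frac{\Phi_L}{L^3}\ge-D[n']\\-(1+\eta)^3\int p_j(\mu+C\epsilon-U-\phi).
\end{multline*}
Let $\epsilon\to0$, $j\to\infty$, and $n'\to n$ in $L^2$. By Eq.~\eqref{eq:dual}, the right side tends to $\cG[n]$.

\subsection{Upper bound on the grand potential}

Average $n$ over the cubes of a fine grid and keep finitely many cubes. By Jensen's inequality and the continuity of $D$, this raises $\cG$ by an arbitrarily small amount. It suffices to build a trial state for such a step function.

Fix $\epsilon$ and $j$. Consider the pairs (density, free-energy density) of all equilibrium states of all boxes admitted in $p_j$. The closed lower convex envelope of this set has Legendre transform $p_j\ge p$, so it lies at or below $f$. For a cube of density $\nu$, some finite convex combination of box states therefore has density within $\epsilon$ of $\nu$ and free-energy density at most $f(\nu)+\epsilon$.

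Fill the dilated cube with a periodic stack of layers normal to $x$. Tile each layer with copies of one of these boxes, choosing the proportions of the layers to approximate the convex combination. Leave gaps of width $r_{\rm c}$, which take up a volume fraction $O(1/j)$. Shift each layer by an independent, uniformly distributed vector in the $yz$ plane, and discard boxes within $r_{\rm c}$ of the cube boundary or beyond it. For each choice of shifts, the product of the box states is a valid trial state. We average its grand potential over the shifts.

The box states can be taken real, so they carry no current. After the value of $\mathbf a$ at each box center is gauged away, the vector potential costs $O(L^{-2})$ per molecule. It remains to estimate the interactions between boxes.

The $r^{-4}$ term contributes $O(j^{-1}\ln j)$ per volume. Next, consider the dipolar interaction within one layer. At lateral distance $s$ from the edge of a box, the other boxes produce a potential of magnitude at most
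\begin{equation*}
C\int_s^\infty\min(1,h/r)\,\frac{dr}r\le 2C\sqrt{h/s}.
\end{equation*}
Its average over the box is $O(j^{-1/2})$.

Different layers are statistically independent. Their mean smeared densities $\rho_l$ have disjoint supports, so $\tilde V_{\rm dd}$ may be replaced by $K$ between them. As $K\ge0$, their dipolar energy obeys
\begin{equation*}
\tfrac12\sum_{l\ne l'}(\rho_l,K\rho_{l'})\le D\Big[\sum_l\rho_l\Big],
\end{equation*}
where the sums run over the layers of all cubes.

In rescaled coordinates, $\sum_l\rho_l$ is a bounded periodic function of $Lx$ in each cube, up to a boundary error that vanishes in $L^2$. Each nonconstant harmonic, restricted to the cube, has a transform centered at a point that moves to infinity along the $k_x$ axis. Since $K$ vanishes on that axis, its energy $D$ tends to zero by dominated convergence. The tail of the Fourier series is small in $L^2$, uniformly for large $L$. Only the cube averages thus contribute to $D$. Taking $L\to\infty$, then $\epsilon\to0$ and $j\to\infty$, and finally refining the grid gives $\limsup\Phi_L/L^3\le\cG[n]$.

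\subsection{Convergence of the density}

For small $|t|$, the preceding arguments apply to the potential $U+tw$. Call its minimizer $n_t$. The variational principle gives $t\int wn_L\ge[\Phi_L(t)-\Phi_L(0)]/L^3$. Therefore
\begin{equation*}
\liminf_{L\to\infty}\,t\!\int\! wn_L\ge\cG[n_t]-\cG[n]+t\!\int\! wn_t\ge t\!\int\! wn_t .
\end{equation*}
As $t\to0$, the $n_t$ have bounded second moments and form a minimizing family for $\cG$. They converge weakly to $n$. The two lower semicontinuous parts of $\cG$ must then converge separately, so $\int Un_t\to\int Un$. This controls the tails and gives $\int wn_t\to\int wn$. Using both signs of $t$ completes the proof of Eq.~\eqref{eq:limit}.

\subsection{Bound on the aspect ratio}

Replace $n$ by the mean of its translates by $\pm s$ along $x$. By convexity, $\int f(n)$ does not increase. The trap energy grows by $m\omega^2\cN s^2/2$, and $|\tilde n|^2$ is multiplied by $1-\sin^2sk_x$. Minimality and Fatou's lemma give, as $s\to0$,
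\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\,Kk_x^2\,|\tilde n|^2\le m\omega^2\cN .
\label{eq:blur}
\end{equation}
The same holds with $k_y$ in place of $k_x$.

Let $q(t)$ be the probability density of $\hk\cdot\br$ in the cloud. Its variance is $\sigma^2=M_xX+M_yY+M_zZ$. Put $J_1=\int q'^2$ and $J_2=\int q''^2$. Since $\tilde n(k\hk)=\cN\tilde q(k)$,
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\,S(\hk)\,k^{2l-2}|\tilde n|^2=\frac{\cN^2}{2\pi}\av{SJ_l},\quad l=1,2 .
\label{eq:radon}
\end{equation}
We choose the unit of length so that $G\cN=2\pi m\omega^2$, and write $\kappa=2Y+Z$. Equation~\eqref{eq:sum}, its analog for a squeeze in the $xz$ plane, and Eq.~\eqref{eq:blur} become
\begin{gather*}
M_y-M_x=\av{S_yJ_1},\qquad \gamma^2M_z-M_x=\av{S_zJ_1},\\
\av{\kappa XJ_2}\le1,\qquad\av{\kappa YJ_2}\le1,
\end{gather*}
with $S_z=2XY+2XZ-YZ$.

We need two inequalities for probability densities,
\begin{equation}
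J_1\le c_1J_2^{3/5},\qquad J_2\ge\frac{35}{243\,\sigma^5},
\label{eq:1d}
\end{equation}
where $c_1=(5\pi)^{3/5}/(3\pi)<0.554$. For the first, use $|\tilde q|\le1$ and $k^2\le k^4/k_0^2+(k^2-k^4/k_0^2)_+$. This gives $J_1\le J_2/k_0^2+2k_0^3/(15\pi)$, and we set $k_0^5=5\pi J_2$.

The second is due to Terrell~\cite{terrell}. Scale to $\sigma=1/3$ and let $q_0=\frac{35}{32}(1-t^2)_+^3$, which has the same mass and variance as $q$. Its fourth derivative is $\frac{35}{32}(72-360t^2)$ plus a positive measure on $|t|\ge1$. Hence $\int q_0''(q-q_0)''\ge0$, and $J_2\ge\int q_0''^2=35$.

For $S\ge0$, H\"older's inequality gives $\av{SJ_1}\le c_1\av{SJ_2}^{3/5}\av S^{2/5}$. We apply this to $S_y\le\kappa(2X+Y)$, where $\av{S_y}=2/5$. We also apply it to $2X(Y+Z)$, which lies between $S_z$ and $2\kappa X$ and has mean $4/15$. For $\gamma\ge1$ the results are
\begin{align*}
M_y-M_x&\le c_1\,3^{3/5}(2/5)^{2/5}<3/4,\\
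M_z-M_x&\le c_1\,2^{3/5}(4/15)^{2/5}<1/2 .
\end{align*}
Thus $\sigma^2\le M_x+\frac34Y+\frac12Z$.

At fixed $X=t^2$, the azimuthal mean of $\kappa$ is $\frac32(1-t^2)$. The $\kappa$-weighted mean of $\frac34Y+\frac12Z$ is $\beta(1-t^2)$, with $\beta=31/48$. Write $M_x=\beta/u^2$. Inserting Eq.~\eqref{eq:1d} into $\av{\kappa XJ_2}\le1$ and using Jensen's inequality in the azimuth gives
\begin{align*}
\frac{162}{35}\beta^{5/2}&\ge\int_0^1\frac{t^2(1-t^2)\,dt}{(u^{-2}+1-t^2)^{5/2}}\\
&=u-\arctan u-\frac{u^3}{3(1+u^2)} .
\end{align*}
The left side is below $1.56$. The right side increases with $u$ and exceeds $1.59$ at $u=4.3$. Hence $u<4.3$, and $A^2<1+3u^2/(4\beta)<23$. This proves Eq.~\eqref{eq:bound}.

\subsection{Saturated profile}

That a parabolic density produces a quadratic dipolar potential is known from Thomas-Fermi theory~\cite{odell,bijnen}. We also need the sign of the remainder outside the cloud. We obtain it from projections, as has been done for anisotropic Riesz energies~\cite{riesz}.

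Let $n_\alpha$ be the parabola~\eqref{eq:parabola} with mass $\cN$ and arbitrary squared radii $\alpha_i=R_i^2$. Its projection is $q=\frac{15}{16R}(1-t^2/R^2)_+^2$, with $R^2=\sum_i\alpha_i\hat k_i^2$. Fourier inversion gives $Kn_\alpha=-\frac{\cN}{2\pi}\av{Kq''(\hk\cdot\br)}$. This equals
\begin{gather*}
Kn_\alpha=\text{const}-\sum_ic_ir_i^2+\Psi_\alpha,\quad c_i=\frac{45\cN}{8\pi}\Big\langle\frac{K\hat k_i^2}{R^5}\Big\rangle,\\
\Psi_\alpha=\frac{15\cN}{8\pi}\Big\langle\frac K{R^3}\Big[\frac{3(\hk\cdot\br)^2}{R^2}-1\Big]\mathbf 1_{|\hk\cdot\br|>R}\Big\rangle,
\end{gather*}
for $i=x,y,z$. The function $\Psi_\alpha$ is nonnegative and vanishes inside the ellipsoid. Any density $n\ge0$ of mass $\cN$ therefore satisfies
\begin{multline}
D[n]=D[n_\alpha]+D[n-n_\alpha]+\int\Psi_\alpha n\\-\sum_ic_i\int r_i^2(n-n_\alpha).
\label{eq:id}
\end{multline}

The parabola has $M_i=\alpha_i/7$. By Eq.~\eqref{eq:radon}, its energy is
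\begin{equation*}
E(\alpha)=\frac{\cN m}{14}\sum_i\omega_i^2\alpha_i+\frac{15\cN^2}{28\pi}\av{KR^{-3}},
\end{equation*}
with $\omega_x=\omega_y=\omega$. This function is lower semicontinuous on $\alpha_i\ge0$ and grows at infinity, so it has a minimum. If $\alpha_i=0$, then $K\hat k_i^2/R^5$ is not integrable near the $i$th axis, so either $E=\infty$ or $\partial E/\partial\alpha_i=-\infty$. The minimum is thus interior. The Hessian is proportional to the Gram matrix $\av{K\hat k_i^2\hat k_j^2R^{-7}}$ and is positive definite. There is exactly one critical point $\alpha^0$, given by $c_i=m\omega_i^2/2$.

The depolarization factors of the ellipsoid~\cite{osborn} are $\lambda_i=R_xR_yR_z\av{\hat k_i^2R^{-3}}$, where
\begin{equation*}
\av{\hat k_i^2R^{-3}}=\frac12\int_0^\infty\frac{ds}{(\alpha_i+s)\prod_l(\alpha_l+s)^{1/2}} .
\end{equation*}
Differentiating gives $\av{\hat k_i^2\hat k_j^2R^{-5}}=(1+2\delta_{ij})I_{ij}/6$. The condition $c_i=m\omega_i^2/2$ is then Eq.~\eqref{eq:radii}.

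Using Eq.~\eqref{eq:id} with $\alpha=\alpha^0$, and then with $\alpha_i=7M_i$, yields
\begin{align}
\cE[n]-\cE[n_0]&=D[n-n_0]+\int\Psi_{\alpha^0}\,n,\label{eq:gap1}\\
\cE[n]-\cE[n_0]&\ge E(7M)-E(\alpha^0).\label{eq:gap2}
\end{align}

At $T=0$, every box energy is at least $-bN$. Thus $p(-b)=0$ and $f(n)\ge-bn$. Convexity and $f(0)=0$ make $\delta$ nondecreasing. Slabs with limiting density $\nu$ and energy per molecule $\varepsilon$ give $p(\mu)\ge\nu(\mu-\varepsilon)$, so $\delta(\nu)\le\varepsilon+b$. These are the properties of $\delta$ stated in the main text.

Comparing the minimizer $n$ with $n_0$ at equal $\cN$ now gives
\begin{equation*}
\cE[n]-\cE[n_0]\le\int n_0\,\delta(n_0)\le\cN\delta(n_{\rm pk}).
\end{equation*}
If $\delta(n_{\rm pk})=0$, Eq.~\eqref{eq:gap1} forces $n=n_0$. In general, $E(\alpha^0)$ is $\cN Gn_{\rm pk}$ times a function of $\gamma$. Equation~\eqref{eq:gap2} and the positive Hessian then give Eq.~\eqref{eq:robust}.

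To bound $A_{\rm sat}$, write the first equality of Eq.~\eqref{eq:radii} as
\begin{equation}
2(I_{xy}-3I_{yy})+(I_{xz}-I_{yz})=0 .
\label{eq:xy}
\end{equation}
The sum rule~\eqref{eq:sum} applies to $n_0$, so $R_y>R_x$ and the second bracket is positive. Suppose that $A_{\rm sat}\ge1+\sqrt2$. The integrand of the first bracket has the sign of $s_0-s$, where $s_0=(\alpha_y-3\alpha_x)/2>0$. Replacing the decreasing factor $(\alpha_z+s)^{-1/2}$ by its value at $s_0$ lowers the integral and makes it elementary:
\begin{equation*}
I_{xy}-3I_{yy}>\frac{2\,(R_y^2-2R_xR_y-R_x^2)}{\sqrt{\alpha_z+s_0}\;R_xR_y^3(R_x+R_y)^2}\ge0 .
\end{equation*}
This contradicts Eq.~\eqref{eq:xy} and completes the proof of Eq.~\eqref{eq:sat}.

As $\gamma\to0$, the second equality of Eq.~\eqref{eq:radii} forces $I_{yz}/I_{yy}\to0$, and hence $R_z/R_y\to\infty$. Multiplying Eq.~\eqref{eq:xy} by $R_z$ and taking the limit at fixed $R_y$ leaves $A_{\rm sat}^2-2A_{\rm sat}-1=0$. The constant $1+\sqrt2$ is therefore optimal.

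The value quoted for $\gamma=48/21$ can be checked by hand. In units of $2/(R_xR_yR_z)$, one has $I_{ij}=(\lambda_i-\lambda_j)/(\alpha_j-\alpha_i)$ for $i\ne j$, and $3I_{ii}=1/\alpha_i-\sum_{j\ne i}I_{ij}$. The ellipsoid $\alpha=(0.50,1,0.156)$ has $\lambda\approx(0.281,0.179,0.540)$. The first three expressions in Eq.~\eqref{eq:radii} then all lie between $1.16$ and $1.17$.

\subsection{Extended GPE}

We set $\Omega=0$ and write the condensate wavefunction as $\psi(\br/L)$, with $\|\psi\|^2=\cN$. The eGPE energy divided by $L^3$ is
\begin{equation*}
\frac{\hbar^2\|\nabla\psi\|^2}{2mL^2}+\int e(|\psi|^2)+\cE[|\psi|^2]-b\cN,
\end{equation*}
where now $b=(G-g)n_*/6$ and
\begin{equation*}
e(n)=bn-\tfrac12(G-g)n^2+\tfrac25g_{\rm LHY}n^{5/2}.
\end{equation*}
The function $e$ is nonnegative, vanishes at $0$, and has a double zero at $n_*$.

As a trial state we use tapered sheets with a small spacing $d$, similar to constructions for magnetic domains~\cite{cko}. They occupy the set
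\begin{equation*}
\Sigma=\{\br:\ {\rm dist}(x/d,\mathbb Z)<n_0(\br)/(2n_*)\}.
\end{equation*}
For $0\le\nu\le n_*$, define
\begin{equation*}
P(s,\nu)=\int_0^s\big[n_*\mathbf 1_{{\rm dist}(s',\mathbb Z)<\nu/(2n_*)}-\nu\big]\,ds' .
\end{equation*}
It is periodic in $s$, Lipschitz in both arguments, and zero at $\nu=0$. The function $\zeta=d\,P(x/d,n_0(\br))$ is supported in the ellipsoid and obeys
\begin{equation*}
n_*\mathbf 1_\Sigma-n_0=\partial_x\zeta+O(d),\qquad\partial_y\zeta,\ \partial_z\zeta=O(d).
\end{equation*}
Since $Kk_x^2\le2G(k_y^2+k_z^2)$, we find $D[n_*\mathbf 1_\Sigma-n_0]=O(d^2)$.

Let $\psi$ be $\sqrt{n_*}\,\mathbf 1_\Sigma$ smoothed over the length $1/L$. The boundary of $\Sigma$ consists of $O(1/d)$ uniformly Lipschitz graphs. Smoothing thus affects a volume $O(1/(dL))$, in which $|\nabla\psi|=O(L)$. The kinetic energy, $\int e$, and $\int\Psi_{\alpha^0}|\psi|^2$ are all $O(1/(dL))$, as is $D[|\psi|^2-n_*\mathbf 1_\Sigma]$.

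Choose $d=L^{-1/3}$. Normalization multiplies $\psi$ by $1+O(d)$, which costs only $O(d^2)$ because of the double zero of $e$. By Eq.~\eqref{eq:gap1}, the trial energy exceeds $\cE[n_0]-b\cN$ by $O(L^{-2/3})$. The kinetic energy and $e$ are nonnegative, so every ground state has $\cE[|\psi|^2]-\cE[n_0]=O(L^{-2/3})$. Equation~\eqref{eq:gap2} then gives $7M_i-\alpha^0_i=O(L^{-1/3})$, which proves Eq.~\eqref{eq:egpe}.

\end{document}
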